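\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\title{Transferring compactness down from a Cohen extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benhamou and Zhang that, consistently, a strongly inaccessible cardinal $\kappa$ is $n$-$d$-stationary for all $n\in\omega$ without being weakly compact. The model is a version of Kunen's: we add a Cohen subset of $\kappa$ and remember its initial segments only modulo finite sets. The proof uses no Radin forcing, starts from one measurable cardinal instead of a hypermeasurable one, and makes $\kappa$ even $\kappa$-$d$-stationary.
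\end{abstract}

\maketitle

\section{Introduction}

A weakly compact cardinal $\kappa$ has two familiar compactness properties: every $\kappa$-tree has a cofinal branch, and every stationary subset of $\kappa$ reflects. The second property can be iterated. The sets which contain a reflection point of every stationary set form a new notion of largeness, and one may ask that these sets reflect in turn. This leads to the $\xi$-stationary sets of Bagaria, Magidor and Sakai \cite{BMS,Bagaria}. We are concerned with the diagonal version, introduced by Benhamou and Zhang \cite{BZ}. It is convenient to have a name for the sequences that are to be reflected.

\begin{definition}\label{def: d-stationary}
Let $\alpha$ be a limit ordinal and $A\subseteq\alpha$. By recursion on $\xi$:
\begin{enumerate}
\item $A$ is \emph{$0$-$d$-stationary in $\alpha$} if it is unbounded in $\alpha$.
\item For $\xi>0$, a \emph{$\xi$-test on $\alpha$} is a sequence $\vec X=\langle (X_i,\eta_i)\mid i<\alpha\rangle$ where $\eta_i<\xi$ and $X_i\subseteq\alpha$ is $\eta_i$-$d$-stationary in $\alpha$. Its \emph{trace} $\Tr(\vec X)$ is the set of limit ordinals $\beta<\alpha$ such that $X_i\cap\beta$ is $\eta_i$-$d$-stationary in $\beta$ for all $i<\beta$.
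\item For $\xi>0$, $A$ is \emph{$\xi$-$d$-stationary in $\alpha$} if $A\cap\Tr(\vec X)\neq\emptyset$ for every $\xi$-test $\vec X$ on $\alpha$.
\end{enumerate}
The ordinal $\alpha$ is \emph{$\xi$-$d$-stationary} if it is $\xi$-$d$-stationary in itself.\footnote{This is \cite[Definition 1.7]{BZ}. The sets $X_i$ are called ``$\eta_i$-stationary'' there, but the proofs in \cite{BZ} take them to be $\eta_i$-$d$-stationary, as we do. We have also made explicit that reflection points are nonzero limit ordinals.}
\end{definition}

In $L$ these properties measure indescribability: for $n\geq 1$, a regular cardinal is $(n+1)$-$d$-stationary exactly when it is $\mathbf{\Pi}^1_n$-indescribable. This combines work of Jensen \cite{Jensen}, Bagaria--Magidor--Sakai \cite{BMS} and Benhamou--Zhang \cite{BZ}; see \cite{BW,BC} for the associated square principles. The main theorem of \cite{BZ} shows that outside $L$ all the finite levels together do not yield weak compactness, even at a strongly inaccessible cardinal.

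\begin{theorem}[Benhamou--Zhang {\cite[Theorem 1.11]{BZ}}]\label{thm: BZ}
If it is consistent that some $\kappa$ is $H(\lambda^{++})$-hypermeasurable for a measurable $\lambda>\kappa$, then it is consistent that some strongly inaccessible cardinal is $n$-$d$-stationary for every $n\in\omega$ and is not weakly compact.
\end{theorem}

Their proof makes $2^\kappa>\lambda$ while preserving the hypermeasurability of $\kappa$, and then forces with a Radin sequence of length $\lambda$. The $n$-$d$-stationary sets of the Radin extension are analyzed by a simultaneous induction on five statements. We replace all of this by a symmetry argument for Cohen forcing. Our main results are as follows.

\begin{theorem}\label{thm: transfer}
Let $\kappa$ be strongly inaccessible, let $g:\kappa\to 2$ be $V$-generic for $\Add(\kappa,1)$, and suppose that $\kappa$ is measurable in $V[g]$. Let
$$T=\{t\in{}^{<\kappa}2\mid t(\beta)=g(\beta)\text{ for all but finitely many }\beta\in\dom(t)\}.$$
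Then in $V[T]$, $\kappa$ is strongly inaccessible and $\xi$-$d$-stationary for every $\xi\leq\kappa$, and $T$ is a $\kappa$-Aronszajn tree.
\end{theorem}

\begin{theorem}\label{thm: main}
If $\kappa$ is measurable, then in some forcing extension $\kappa$ is strongly inaccessible and $\xi$-$d$-stationary for every $\xi\leq\kappa$, but not weakly compact.
\end{theorem}

Since hypermeasurable cardinals are measurable, Theorem \ref{thm: main} contains Theorem \ref{thm: BZ}.

The idea of the model is due to Kunen \cite{Kunen}, who factored $\Add(\kappa,1)$ into a forcing that adds a homogeneous Suslin tree, followed by the forcing that adds a branch through it; see also \cite{CGHS}. Our $T$ is the coherent form of his tree. Generic coherent trees are well known (see \cite{Konig}), and models of Kunen's type have been used to separate other compactness properties from weak compactness, for example in \cite{LHR}. It is also well known that stationary sets reflect in Kunen's model, because a $\kappa$-c.c.\ forcing preserves stationarity.

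What we add is the preservation of all higher levels of stationarity. The point is that any two nodes on the same level of $T$ differ on a finite set. A normal measure can therefore treat all these nodes at once, and this produces measure one sets that belong to $V[T]$ (Lemma \ref{lemma: key}). The induction which exploits these sets is modeled on the one Benhamou and Zhang use for saturated ideals \cite[Theorem 3.3]{BZ}, and Lemma \ref{lemma: closed} is a form of their Lemma 2.1(3). No result of \cite{BZ} is assumed.

The paper is arranged as follows:
\begin{enumerate}
\item Section \ref{section: prelim} contains three elementary facts about traces.
\item Section \ref{section: prepare} recalls the standard preparation of the ground model and introduces the tree.
\item Section \ref{section: reflection} proves Theorems \ref{thm: transfer} and \ref{thm: main}.
\item Section \ref{section: questions} discusses the large cardinal hypothesis.
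\end{enumerate}

\subsection{Notations}
Limit ordinals are nonzero. A forcing is \emph{$\mu$-closed} if decreasing sequences of length less than $\mu$ have lower bounds. We take $\Add(\kappa,1)$ to be ${}^{<\kappa}2$ ordered by extension, and identify a generic filter with its union. For a $\xi$-test $\vec X$ on $\alpha$ and a limit ordinal $\beta<\alpha$, we write
$$\vec X\rest\beta=\langle (X_i\cap\beta,\eta_i)\mid i<\beta\rangle.$$
Thus $\beta\in\Tr(\vec X)$ iff $\vec X\rest\beta$ is a $\xi$-test on $\beta$, and in that case $\Tr(\vec X\rest\beta)=\Tr(\vec X)\cap\beta$. For iterated forcing and the lifting of embeddings we follow \cite{Cummings}.

\section{Preliminary facts on traces}\label{section: prelim}

\begin{observation}\label{obs: unbounded}
If $A$ is $\xi$-$d$-stationary in $\alpha$ and $\vec X$ is a $\xi$-test on $\alpha$, then $A\cap\Tr(\vec X)$ is unbounded in $\alpha$.
\end{observation}

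\begin{proof}
Given $\gamma<\alpha$, put the pair $(\alpha\setminus\gamma,0)$ in front of $\vec X$. The result is a $\xi$-test on $\alpha$ whose trace is $\Tr(\vec X)\setminus(\gamma+1)$.
\end{proof}

\begin{lemma}\label{lemma: closed}
Let $\vec X$ be a $\xi$-test on $\kappa$ and let $\alpha<\kappa$ be a limit ordinal. If $\Tr(\vec X)\cap\alpha$ is $\eta$-$d$-stationary in $\alpha$ for every $\eta<\xi$, then $\alpha\in\Tr(\vec X)$.
\end{lemma}

\begin{proof}
Fix $i<\alpha$. We must show that $X_i\cap\alpha$ is $\eta_i$-$d$-stationary in $\alpha$. We know that $X_i\cap\beta$ is $\eta_i$-$d$-stationary in $\beta$ for every $\beta\in\Tr(\vec X)$ above $i$. If $\eta_i=0$ we are done, since these $\beta$ are unbounded in $\alpha$. Otherwise, let $\vec Y$ be an $\eta_i$-test on $\alpha$. By Observation \ref{obs: unbounded} there is $\beta\in\Tr(\vec X)\cap\Tr(\vec Y)$ above $i$. Then $\vec Y\rest\beta$ is an $\eta_i$-test on $\beta$, so $X_i$ meets $\Tr(\vec Y\rest\beta)\subseteq\Tr(\vec Y)$.
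\end{proof}

\begin{lemma}\label{lemma: measure}
If $U$ is a normal measure on $\kappa$ and $\vec X$ is a $\kappa$-test on $\kappa$, then $\Tr(\vec X)\in U$.
\end{lemma}

\begin{proof}
Let $j:V\to M$ be the ultrapower by $U$. As $M$ is closed under $\kappa$-sequences, an induction on $\eta$ shows that $M$ is correct about $\eta$-$d$-stationarity in ordinals $\leq\kappa$. Hence $j(\vec X)\rest\kappa=\vec X$ is a $\kappa$-test on $\kappa$ in $M$, and so $\kappa\in j(\Tr(\vec X))$.
\end{proof}

\section{Preparing the ground model and the tree}\label{section: prepare}

\subsection{The ground model}
The hypothesis of Theorem \ref{thm: transfer} is arranged by Silver's standard lifting argument (see \cite{Cummings}), which we recall for completeness.

\begin{proposition}\label{prop: prepare}
If $\kappa$ is measurable, then there is a forcing extension in which $\kappa$ is strongly inaccessible and $\Add(\kappa,1)$ forces that $\kappa$ is measurable.
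\end{proposition}

\begin{proof}
After forcing with $\Add(\kappa^+,1)$, which adds no subsets of $\kappa$, we may assume $2^\kappa=\kappa^+$. Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$, and note that $|j(\kappa^+)|=\kappa^+$. Let $P_{\kappa+1}$ be the Easton support iteration of $\Add(\alpha,1)$ over the inaccessible $\alpha\leq\kappa$, and let $G*g$ be generic, where $g$ is added at stage $\kappa$. We work in $V[G*g]$.

Write $j(P_\kappa)=P_{\kappa+1}*\dot R$. Since $P_{\kappa+1}$ is $\kappa^+$-c.c., $M[G*g]$ is closed under $\kappa$-sequences. In $M[G*g]$, the forcing $R$ is $\kappa^+$-closed and has at most $j(\kappa^+)$ dense subsets. Meeting them one at a time, we build an $M[G*g]$-generic $H\subseteq R$, and lift $j$ to $j:V[G]\to M[G*g*H]$. The target model is again closed under $\kappa$-sequences, so the same count gives a generic $h$ for its $\Add(j(\kappa),1)$ which extends the condition $g$. Now $j$ lifts to $j:V[G*g]\to M[G*g*H*h]$. Thus $\kappa$ is measurable in $V[G*g]$, and $V[G]$ is as required.
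\end{proof}

\subsection{The tree}
From now on, $V$, $\kappa$, $g$ and $T$ are as in Theorem \ref{thm: transfer}, and $\Vdash$ refers to $\Add(\kappa,1)$ over $V$.

For $s,t\in{}^{<\kappa}2$, let $t\leq^* s$ mean that some finite modification of $t$ extends $s$. Then $T$ is a filter on the preorder $({}^{<\kappa}2,\leq^*)$, and it is $V$-generic. Indeed, a dense open set for $\leq^*$ is closed under finite modifications, so it is dense in $\Add(\kappa,1)$ and contains an initial segment of $g$. Hence $V\subseteq V[T]\subseteq V[g]$ are models of ZFC.

Since $\Add(\kappa,1)$ is $\kappa$-closed, it adds no sequences of length less than $\kappa$ of elements of $V$. So $\kappa$ is strongly inaccessible in all three models, and by induction on $\eta$:
\begin{equation}\label{eq: absolute}
\parbox{0.85\textwidth}{For limit $\alpha<\kappa$, the statement ``$A$ is $\eta$-$d$-stationary in $\alpha$'' is absolute between $V$, $V[T]$ and any $\Add(\kappa,1)$-extension of $V$.}
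\end{equation}

For finite $a\subseteq\kappa$, let $g_a$ be obtained from $g$ by flipping its values on $a$. This flip is an automorphism of $\Add(\kappa,1)$ in $V$. So $g_a$ is $V$-generic, $V[g_a]=V[g]$, and $g_a$ defines the same tree $T$ as $g$.

\begin{lemma}\label{lemma: Aronszajn}
In $V[T]$, $(T,\subseteq)$ is a $\kappa$-Aronszajn tree.
\end{lemma}

\begin{proof}
The levels of $T$ are nonempty and have size less than $\kappa$. Suppose that $b:\kappa\to2$ is a branch in $V[T]$. Below each $\alpha<\kappa$ it differs from $g$ in finitely many places. Since $\kappa$ has uncountable cofinality, it differs from $g$ in finitely many places altogether, and so $g\in V[T]$. Say $g=\tau^T$, where $\tau\in V$ is a name for the forcing $({}^{<\kappa}2,\leq^*)$. Choose $p\subseteq g$ with $p\Vdash\dot g=\tau^{\dot T}$, and let $a=\{\dom(p)\}$. Then $p\subseteq g_a$, so $g_a=\tau^T=g$, which is absurd.
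\end{proof}

\section{Higher order stationary reflection in \texorpdfstring{$V[T]$}{V[T]}}\label{section: reflection}

Fix a normal measure $U$ on $\kappa$ in $V[g]$.

\begin{lemma}\label{lemma: key}
If $\vec X$ is a $\kappa$-test on $\kappa$ in $V[g]$, then there is $D\in U\cap V[T]$ with $D\subseteq\Tr(\vec X)$.
\end{lemma}

\begin{proof}
Let $\dot X$ be a name for $\vec X$, and let $p\subseteq g$ force that $\dot X=\langle(\dot X_i,\dot\eta_i)\mid i<\kappa\rangle$ is a $\kappa$-test on $\kappa$. Put $\gamma=\dom(p)$ and
$$D=\{\alpha\in(\gamma,\kappa)\mid t\Vdash\alpha\in\Tr(\dot X)\text{ for every }t\in T\cap{}^{\alpha}2\text{ with }p\subseteq t\}.$$
The forcing relation is defined in $V$, so $D\in V[T]$. Taking $t=g\rest\alpha$ shows that $D\subseteq\Tr(\vec X)$. It remains to see, in $V[g]$, that $D\in U$.

Fix a finite $a\subseteq[\gamma,\kappa)$, and let $\vec X^a$ be the interpretation of $\dot X$ by $g_a$. Since $p\subseteq g_a$ and $V[g_a]=V[g]$, this is a $\kappa$-test on $\kappa$ in $V[g]$. For all $i,\beta<\kappa$, some proper initial segment of $g_a$ decides $\dot\eta_i$ and the statement ``$\beta\in\dot X_i$''. So there is a club $C_a\subseteq(\gamma,\kappa)$ of limit ordinals $\alpha$ such that $g_a\rest\alpha$ decides $\dot X\rest\alpha$, necessarily as $\vec X^a\rest\alpha$. By \eqref{eq: absolute},
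$$g_a\rest\alpha\Vdash\alpha\in\Tr(\dot X)\quad\text{for every }\alpha\in A_a:=C_a\cap\Tr(\vec X^a).$$
By Lemma \ref{lemma: measure}, $A_a\in U$. As $U$ is $\kappa$-complete and normal,
$$A=\{\alpha\in(\gamma,\kappa)\mid\alpha\in A_a\text{ for every finite }a\subseteq[\gamma,\alpha)\}\in U.$$
Every $t\in T\cap{}^\alpha2$ which extends $p$ equals $g_a\rest\alpha$ for some finite $a\subseteq[\gamma,\alpha)$. Therefore $A\subseteq D$.
\end{proof}

\begin{proposition}\label{prop: induction}
For every $\xi\leq\kappa$:
\begin{enumerate}
\item If $D\in U\cap V[T]$, then $V[T]\models$ ``$D$ is $\xi$-$d$-stationary in $\kappa$''.
\item If $\xi<\kappa$ and $V[T]\models$ ``$S$ is $\xi$-$d$-stationary in $\kappa$'', then $V[g]\models$ ``$S$ is $\xi$-$d$-stationary in $\kappa$''.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $\xi$. Both clauses are trivial for $\xi=0$, so let $\xi>0$ and assume them for all $\eta<\xi$.

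For (1), let $\vec Y$ be a $\xi$-test on $\kappa$ in $V[T]$. By (2) below $\xi$, it is also a $\xi$-test in $V[g]$, and by \eqref{eq: absolute} it has the same trace in both models. This trace belongs to $U$ by Lemma \ref{lemma: measure}, so it meets $D$.

For (2), let $\vec X$ be a $\xi$-test on $\kappa$ in $V[g]$. Lemma \ref{lemma: key} gives $D\in U\cap V[T]$ with $D\subseteq\Tr(\vec X)$. Let $\vec Y$ be the sequence whose $i$-th term is $(D,i)$ for $i<\xi$, and $(D,0)$ for $\xi\leq i<\kappa$. By (1) below $\xi$, this is a $\xi$-test in $V[T]$. Applying Observation \ref{obs: unbounded} in $V[T]$, choose $\alpha\in S\cap\Tr(\vec Y)$ above $\xi$. Then $D\cap\alpha$ is $\eta$-$d$-stationary in $\alpha$ for every $\eta<\xi$. By \eqref{eq: absolute} this holds in $V[g]$, where it follows for the larger set $\Tr(\vec X)\cap\alpha$. Lemma \ref{lemma: closed}, applied in $V[g]$, gives $\alpha\in\Tr(\vec X)$. So $S$ meets $\Tr(\vec X)$.
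\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: transfer}]
We saw in Section \ref{section: prepare} that in $V[T]$, $\kappa$ is strongly inaccessible and $T$ is a $\kappa$-Aronszajn tree. For the remaining assertion, take $D=\kappa$ in Proposition \ref{prop: induction}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Apply Theorem \ref{thm: transfer} over the model of Proposition \ref{prop: prepare}. In the resulting forcing extension $\kappa$ is not weakly compact, since it carries an Aronszajn tree.
\end{proof}

\section{Questions}\label{section: questions}

Section \ref{section: reflection} never uses the maximality of $U$. To conclude that $\kappa$ is $\xi$-$d$-stationary in $V[T]$, it is enough that $V[g]$ has a proper normal filter on $\kappa$ which contains the clubs and the traces of all $\xi$-tests. Benhamou and Zhang ask whether their separation can be obtained from the optimal hypothesis \cite[Question 6.1]{BZ}. We have not settled this, but it suggests a question about Cohen forcing alone.

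\begin{question}
Suppose that $\kappa$ is $n$-$d$-stationary, where $3\leq n<\omega$. Is it consistent that some strongly inaccessible cardinal $\mu$ is $n$-$d$-stationary after forcing with $\Add(\mu,1)$?
\end{question}

\end{document}
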